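\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\allowdisplaybreaks

\title{Open giant magnons between general pairs of dual giant gravitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The known open giant magnons between two dual giant gravitons require that the giants preserve
the same half of the supersymmetry, and that the line joining them miss the LLM droplet. We remove
both restrictions. For giants at arbitrary points of the cone over a Sasaki-Einstein manifold, the
sharp lower bound on the energy of a classical string of spin $S$ is
$\sqrt{S^2+\lambda d^2/4\pi^2}$, where $d$ is the distance in a curved K\"ahler metric. We find the
strings that attain it in terms of elliptic functions. For $\frac12$-BPS giants separated by the
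droplet, the ground state at small nonzero spin is a smooth string with finite charges that arches
over the droplet. Above a critical spin the energy is set by the shortest path around the droplet.}

\begin{document}
\maketitle

\section{Introduction}

The AdS/CFT correspondence \cite{Maldacena} turns questions about operator dimensions in
${\cal N}=4$ SYM into questions about energies of strings. Giant magnons are among the few cases
where both can be computed. Their dispersion relation is fixed by a central extension of the
symmetry algebra of the spin chain \cite{Beisert,Dorey}, and at strong coupling the central charge
is the length of a classical string \cite{HM,CDO}.

For open strings ending on giant gravitons \cite{MST}, the central charge measures the separation
of the branes \cite{BD1,BD2,B}. Berenstein and Holguin \cite{BH1} found the corresponding solutions
for dual giant gravitons \cite{GMT,HHI}, which wrap an $S^3$ in $AdS_5$. Two dual giants that
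rotate on the same equator of $S^5$ define points $\xi_0,\xi_1$ of the LLM plane \cite{LLM},
outside a droplet of unit radius. A string along the segment between them has
\beq
\Delta-J_1=\sqrt{S^2+T^2|\xi_0-\xi_1|^2},\qquad T=\frac{\sqrt\lambda}{2\pi},
\label{eq:old}
\eeq
where $S$ is its spin on the $S^3$ and $J_1$ is its angular momentum along the equator. This was
later extended to all LLM geometries \cite{BH2} and to string junctions \cite{BH3}.

These solutions have two restrictions. The first is that the giants preserve the same half of the
supersymmetry. Other pairs, and Sasaki-Einstein backgrounds, were left as open problems in
\cite{BH1}. It was remarked in \cite{BH2} that $\frac14$-BPS pairs appear to require corrections to
\eqref{eq:old}, and the K\"ahler base of the $\frac18$-BPS geometries was pointed to in
\cite{BH2,BH3} as the analog of the LLM plane. The second restriction is that the segment must miss
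the droplet. When it touches the droplet $J_1$ diverges and the state is lost
\cite{B,BH1,BH2,BH3}.

The purpose of this paper is to find the ground state energy without these restrictions. We
minimize over all classical strings, with no ansatz for their motion.

Our first result holds in $AdS_5\times Y$ for any compact Sasaki-Einstein manifold $Y$, with metric
$g_Y=\eta^2+g_T$. Place the giants at arbitrary points $(r_0,q_0)$ and $(r_1,q_1)$, where
$r=\cosh\rho$ and $q\in Y$, and let $J$ be the charge of the Reeb vector. Then at fixed spin
\beq
\inf\,(\Delta-J)=\sqrt{S^2+T^2d^2},
\label{eq:main}
\eeq
where $d$ is the distance between the two points in the metric
\beq
h=dr^2+r^2\eta^2+(r^2-1)\,g_T .
\label{eq:h}
\eeq
One always has $d\le r_0+r_1-2$. When this inequality is strict, the infimum is attained by a smooth
rigid string, which we construct. For $Y=S^5$ this covers every pair of dual giants for which the
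string has a conserved energy. The bound extends to all $\frac18$-BPS bubbling geometries.

Our second result concerns $\frac12$-BPS giants whose segment enters the droplet. Let
$\ell=|\xi_0-\xi_1|$, and let $\ell_c>\ell$ be the length of the shortest planar path around the
droplet. We show that the ground state energy is
\beq
\Delta-J_1=\sqrt{S^2+T^2{\cal Z}(S)^2},
\label{eq:main2}
\eeq
where ${\cal Z}(S)$ grows from $\ell$ at $S=0$ to $\ell_c$ at a finite spin $S_*$, and is constant
beyond it. For all sufficiently small $S>0$ the ground state is a smooth string with finite $J_1$
that leaves the LLM plane and passes above the droplet. If $\sinh\rho_0+\sinh\rho_1>1$, this is
true in the whole range $0<S<S_*$.

Section \ref{sec:review} recalls how rigid strings reduce to geodesics, and adds an inequality
valid for arbitrary strings. Sections \ref{sec:SE} and \ref{sec:over} derive the two results. The
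appendix proves that the ground state of section \ref{sec:over} stays away from the edge of the
droplet.

\section{Review of Rigid Open Strings}\label{sec:review}

We use the metric
\beq
g=-\cosh^2\rho\,dt^2+d\rho^2+\sinh^2\rho\,d\Omega_3^2+\eta^2+g_T .
\eeq
The Reeb vector $R$, dual to $\eta$, is a unit Killing vector of $Y$. A dual giant wraps the $S^3$
at fixed $\rho>0$ and moves along $K_0=\partial_t+R$. Any collection of such branes preserves common
supersymmetries \cite{MS,MSp,BM}. As in \cite{BH1}, the two branes are distinct probes with no
worldvolume flux, and the return string required by the Gauss law is ignored.

A Nambu-Goto string is described on a spacelike slice by its position $X(\sigma)$ and its
future-directed momentum density $P(\sigma)$, subject to
\beq
P\cdot X'=0,\qquad P^2+T^2X'^2=0 .
\label{eq:constraints}
\eeq
Every Killing vector tangent to both branes gives a conserved charge. We define the spin $S$ as the
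largest value of $\int P\cdot\zeta\,d\sigma$ over the unit Killing vectors $\zeta$ of $S^3$, and we
choose $\zeta$ to attain it. In terms of the two Cartan charges of $SO(4)$, $S=|S_1|+|S_2|$. For
$0\le\beta<1$ set
\beq
K=K_0+\beta\zeta,\qquad A=1-\beta^2,\qquad -\int P\cdot K\,d\sigma=\Delta-J-\beta S .
\eeq

A rigid string is a surface swept out by a curve under the flow of $K$. Where $K$ is timelike, it
solves the equations of motion precisely when the curve is a geodesic of
\beq
h_K(v,v)=-K^2\,v^2+(K\cdot v)^2
\eeq
on the space of orbits of $K$ \cite{Frolov,IK}. The Neumann conditions say that this geodesic is
$h_K$-orthogonal to the branes. On a slice with $K\cdot X'=0$, the momentum density is
\beq
P=T\,|X'|\,K/|K| .
\label{eq:Prigid}
\eeq
The solutions of \cite{BH1} are the case where the geodesic projects to a straight line in the LLM
plane.

The same metric bounds the energy of strings that are not rigid. At a point with $X'\neq0$, the
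constraints make $P/|P|$ and $X'/|X'|$ an orthonormal frame of the worldsheet, with $|P|=T|X'|$.
Let $K_\perp$ be the component of $K$ normal to the worldsheet, which is spacelike or zero.
Expanding $K^2$ in this frame gives
\beq
(P\cdot K)^2=T^2\,h_K(X',X')+T^2X'^2K_\perp^2 .
\eeq
Both $P$ and $K$ are causal and future-directed, so $-P\cdot K\ge0$, also at points where $X'=0$.
Therefore
\beq
\Delta-J-\beta S\ \ge\ T\int d\sigma\sqrt{h_K(X',X')} ,
\label{eq:ineq}
\eeq
and equality requires $K$ to be tangent to the worldsheet wherever $X'\ne0$. This is similar in
spirit to a calibration bound \cite{GPT}, but it uses only the constraints. It holds for any
future-directed causal Killing vector, with the corresponding charge on the left.

\section{Open Giant Magnons in $AdS_5\times Y$}\label{sec:SE}

\subsection{The dispersion relation}

Passing to coordinates that rotate with the giants replaces $\eta$ by $\eta+dt$. With
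$f=\sinh\rho$ and $\Theta=dt-\eta/f^2$, the metric becomes
\beq
g=-f^2\Theta^2+f^{-2}h+f^2d\Omega_3^2 ,
\label{eq:eighth}
\eeq
where $h$ is given by \eqref{eq:h}. This is the general form of a $\frac18$-BPS bubbling geometry,
with $h$ its K\"ahler base \cite{Kim,Chen}. Each giant sits at a point of the base.

Write $d\Omega_3^2=e^2+g_B$, where $e$ is the one-form dual to $\zeta$ and $g_B$ is the metric
transverse to the Hopf fibers of $\zeta$. Since $K^2=-Af^2$ and $K\cdot dX=f^2(\beta e-\Theta)$, we
find
\beq
h_K=A\,h+f^4\left[(e-\beta\Theta)^2+A\,g_B\right].
\label{eq:hK}
\eeq
Hence $h_K\ge Ah$, and by continuity this also holds where $f=0$. Let $d$ be the infimum of the
$h$-lengths of curves between the giants, allowing curves that reach $r=1$. Then \eqref{eq:ineq}
gives $\Delta-J\ge\beta S+T\sqrt{A}\,d$ for every $\beta$. The choice
$\beta=S/\sqrt{S^2+T^2d^2}$ yields
\beq
\Delta-J\ \ge\ \sqrt{S^2+T^2d^2}.
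\label{eq:bound}
\eeq

To see that this is sharp, take a smooth curve of length $d'$ between the giants in the region
$f>0$. Lift it to spacetime by imposing $\Theta(X')=0$ and keeping the point on $S^3$ fixed, and
give it the momentum \eqref{eq:Prigid}. These data obey \eqref{eq:constraints}, and their charges
are
\beq
\Delta-J=\frac{Td'}{\sqrt{1-\beta^2}},\qquad S=\frac{T\beta d'}{\sqrt{1-\beta^2}} .
\label{eq:charges}
\eeq
Every spin is reached by some $\beta$, and $\Delta-J=\sqrt{S^2+T^2d'^2}$.

By \eqref{eq:hK}, the projection from the orbit space to the base with metric $Ah$ is a Riemannian
submersion. The branes are two of its fibers and our lift is horizontal. A geodesic of $h$ thus
lifts to a geodesic of $h_K$ orthogonal to both branes, which is an exact rigid string. If the
curve is geodesic only near its ends, the data agree there with a rigid string, and so they evolve
into a solution for at least a short time. We will see below that such curves exist with $d'$
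arbitrarily close to $d$. This proves \eqref{eq:main}.

Conversely, suppose that a string saturates \eqref{eq:bound}. Then $K$ is tangent to its
worldsheet, the bracket in \eqref{eq:hK} vanishes on $X'$ wherever $f>0$, and each slice projects
to a curve of length $d$. If this curve stays in $f>0$, the string is one of the rigid strings just
constructed.

The bound and the construction use only the form \eqref{eq:eighth}. In any $\frac18$-BPS bubbling
geometry, strings between branes that wrap the $S^3$ at two points of the base therefore obey
\eqref{eq:bound}, with $\Delta-J$ the charge of $\partial_t$. Every minimal geodesic contained in
$f>0$ gives a string that saturates it.

\subsection{The edge of the droplet}

At $r=1$ the metric \eqref{eq:h} assigns zero length to curves tangent to $\ker\eta$. Because
$\eta$ is a contact form, any two points of $Y$ are joined by such a curve (Chow's theorem, see
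\cite{Mont}). The whole surface $r=1$ is thus a single point of the metric space, and
\beq
d\ \le\ d_*\equiv r_0+r_1-2 .
\eeq
Curves in $r>1$ approach the length $d_*$ by descending radially to $r=1+\varepsilon$, following a
curve tangent to $\ker\eta$ at a cost $O(\sqrt\varepsilon)$, and climbing back. A curve that
reaches $r=1+\varepsilon$ has length at least $d_*-2\varepsilon$. So if $d<d_*$, a minimizing
sequence stays in a compact subset of $r>1$. A smooth minimal geodesic then exists, and the bound
is attained by a string with finite charges.

A minimal curve that touches $r=1$ must be radial wherever $r>1$. For a string saturating the bound
over such a curve, a slice of constant $t$ has $X'=\rho'\partial_\rho$ there. Then
\eqref{eq:Prigid} gives
\beq
\Delta\ \ge\ \frac{T}{\sqrt A}\int\frac{\cosh^2\rho}{\sinh\rho}\,|d\rho|=\infty .
\eeq
The infimum is therefore attained at finite charges if and only if there is a minimal geodesic in
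$r>1$.

Both $d<d_*$ and $d=d_*$ occur. Let $\gamma$ be the smaller of $\pi$ and the distance from $q_0$ to
$q_1$ in $Y$, and let
\beq
D=\sqrt{r_0^2+r_1^2-2r_0r_1\cos\gamma},\qquad \rho_m=\max(\rho_0,\rho_1).
\eeq
We claim that
\beq
D<d_*\ \Longrightarrow\ d<d_*,\qquad\qquad
\gamma\ge\pi\tanh\frac{\rho_m}{2}\ \Longrightarrow\ d=d_* .
\label{eq:criteria}
\eeq
For the first statement, $D$ is the distance in the cone $dr^2+r^2g_Y$, and this metric is larger
than $h$. Any part of a cone geodesic with $r<1$ can be replaced at no cost, so $d\le D$. For the
second, truncating $r$ at $\cosh\rho_m$ does not lengthen a curve, and in the remaining region
\beq
h\ \ge\ dr^2+\coth^2(\rho_m/2)\,(r-1)^2g_Y .
\eeq
The length is then at least that of a plane curve which runs from radius $r_0-1$ to radius $r_1-1$
and sweeps an angle of at least $\pi$. This is at least $d_*$.

Moving a giant radially changes $d$ by at most the displacement, so $d_*-d$ is nondecreasing in
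each radius. For $r_0=r_1$ and $0<\gamma<\pi$ there is consequently a single critical radius, above
which $d<d_*$. The transition is reminiscent of the collapse of a catenoid, which is familiar from
Wilson loop correlators \cite{GO}.

\subsection{Explicit solutions}

Let $p$ be the momentum of a geodesic along $Y$. The inverse of \eqref{eq:h} is
\beq
h^{-1}=p_r^2+\frac{c^2}{f^2}-\frac{a^2}{r^2f^2},\qquad a=p(R),\qquad c^2=g_Y^{-1}(p,p).
\eeq
The functions $a$ and $c^2$ Poisson commute because $R$ is Killing. They generate the Reeb flow
$\Phi$ and the geodesic flow of $Y$. In terms of the arc length $s$, a geodesic of $h$ is therefore
\beq
q=\Phi_\chi\big(\Gamma(cu)\big),\qquad u=\int_0^s\frac{ds}{f^2},\qquad
\chi=-a\int_0^u\frac{du}{r^2},\qquad
\dot r^2=1-\frac{a^2}{r^2}-\frac{b^2}{f^2},
\label{eq:geo}
\eeq
where $b^2=c^2-a^2$ and $\Gamma$ is a unit speed geodesic of $Y$ with $\eta(\dot\Gamma)=a/c$. If
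$b=0$, the curve lies over one Reeb orbit, where $h$ is flat, and it is a straight line as in
\cite{BH1}. If $b\ne0$, the last term in \eqref{eq:geo} keeps the geodesic away from the droplet.

For $b\neq0$ the radial equation reads $(df^2/du)^2=4f^2\left[f^4+(1-c^2)f^2-b^2\right]$. Denote the
roots of the bracket by $f^2=\nu^2k'^2$ and $f^2=-\nu^2k^2$, with $k'^2=1-k^2$, so that
\beq
b=\nu^2kk',\qquad a^2=(1+\nu^2k'^2)(1-\nu^2k^2).
\eeq
With $v=v_0+\nu u$ and Jacobi functions of modulus $k$, the solution and its length
$d'=\int f^2du$ are
\beq
\sinh\rho=\frac{\nu k'}{\cn v},\qquad
d'=\nu\left[k'^2v-\int_0^v\dn^2+\frac{\sn v\,\dn v}{\cn v}\right]_{v_0}^{v_1}.
\label{eq:elliptic}
\eeq
Here $v$ lies between the two zeros of $\cn v$ closest to the origin.

Only geodesics with $cu<\pi$ can be minimal. Indeed, \eqref{eq:geo} implies $1-\dot r^2\ge c^2/r^2$,
so for $c\ne0$
\beq
\dot r^2+(r-1)^2(c\dot u)^2=\dot r^2+\frac{c^2}{(r+1)^2}<1 .
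\eeq
The geodesic is longer than the plane curve with polar coordinates $(r-1,cu)$. If $cu$ reaches
$\pi$, that curve has length at least $d_*$.

\subsection{$AdS_5\times S^5$}

A general dual giant on $S^5$ moves as ${\rm Re}(z\,e^{it})$, where $z\in\mathbb C^6$ and
$z\cdot z=0$. The angle between two giants is constant exactly when $z_0\cdot z_1=0$. In that case
$z_0$ and $z_1$ lie in a maximal isotropic subspace. This defines a complex structure on
$\mathbb R^6$ whose Hopf vector $R$ generates both motions, and our results apply with
$J=J_1+J_2+J_3$. If $z_0\cdot z_1\ne0$, no rotation of $S^5$ generates both motions. No Killing
vector that advances $t$ is then tangent to both branes, and the string has no conserved energy.

Regard $q_0,q_1$ as unit vectors of $\mathbb C^3$, and set $\xi_i=r_iq_i$ and
$\cos\alpha=|q_0^\dagger q_1|$. Then $\cos\gamma={\rm Re}\,q_0^\dagger q_1$ and $D=|\xi_0-\xi_1|$.
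The curve $\Gamma$ is a great circle, so the endpoint conditions are
\beq
\sinh\rho_i=\frac{\nu k'}{\cn v_i},\qquad
q_0^\dagger q_1=e^{i\chi}\left(\cos cu+\frac{ia}{c}\sin cu\right),\qquad u=\frac{v_1-v_0}{\nu}.
\label{eq:ends}
\eeq
These are four real equations for $\nu,k,v_0,v_1$. For $\alpha\neq0$, $d$ is the smallest among
$d_*$ and the lengths \eqref{eq:elliptic} of their solutions with $cu<\pi$. Together with
\eqref{eq:main}, this is the dispersion relation for a $\frac14$-BPS pair.

As an example, take two giants at the same radius that rotate in orthogonal planes, so that
$q_0^\dagger q_1=0$. Then $a=0$, $\nu=1/k$ and $cu=\pi/2$, and
\beq
\sinh\rho_0=\frac{k'}{k\cn v_1},\qquad
d'=\frac2k\left[\frac{\pi k'}{4}-\int_0^{v_1}\dn^2+\frac{\sn v_1\dn v_1}{\cn v_1}\right],\qquad
v_1=\frac{\pi}{4k'} .
\label{eq:orth}
\eeq
By \eqref{eq:criteria}, the critical radius lies between $5/3$ and $2+\sqrt2$.

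Next let both radii grow at fixed ratio and fixed angles, with $0<\gamma<\pi$. After rescaling,
$h=(dr^2+r^2g_Y)-g_T$ is a perturbation of flat $\mathbb C^3$ of relative order $r^{-2}$, and
minimal geodesics converge to the straight segment. The first correction to the length is
$-\frac12\int g_T(\dot q,\dot q)\,ds$ along that segment, on which
$g_T(\dot q,\dot q)=(r_0r_1\sin\alpha/D)^2/r^4$. The integral gives
\beq
d=D-\frac{\sin^2\alpha}{4\sin^2\gamma}
\left[\frac{\gamma D}{r_0r_1\sin\gamma}
+\frac1D\left(2-\frac{r_0^2+r_1^2}{r_0r_1}\cos\gamma\right)\right]+O(r^{-3}).
\label{eq:large}
\eeq
The leading term is the mass of a W-boson on the Coulomb branch, in units of $T$. The second term
vanishes for $\frac12$-BPS pairs and is negative otherwise. It is a correction of the kind
anticipated in \cite{BH2}. For orthogonal giants it gives
$d\simeq\sqrt2\,r_0-(\pi+2)/(4\sqrt2\,r_0)$, which agrees with the expansion of \eqref{eq:orth} at
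small $k$.

Finally, \eqref{eq:geo} gives $\sin\alpha=(b/c)\sin cu$ for $0<cu<\pi$. A minimal geodesic between
$\frac12$-BPS giants therefore has $b=0$, and
\beq
d=\min\big(|\xi_0-\xi_1|,\ r_0+r_1-2\big)\qquad\text{for }\alpha=0 .
\eeq
For such a pair $J_2$ and $J_3$ are separately conserved, and the second branch describes strings
that lower $\Delta-J$ by carrying them. The energy that appears in \eqref{eq:old} is instead
$\Delta-J_1$, to which we now turn.

\section{Open Giant Magnons over the Droplet}\label{sec:over}

\subsection{Rotating strings in $AdS_3\times S^2$}

Write the metric of $S^5$ as $d\theta^2+\cos^2\theta\,d\phi^2+\sin^2\theta\,d\tilde\Omega_3^2$, and
put both giants at $\theta=0$. In this section $K=\partial_t+\partial_\phi+\beta\zeta$, so that
\eqref{eq:ineq} bounds $\Delta-J_1-\beta S$. Define
\beq
\varphi=\phi-t,\qquad \Sigma=\sinh^2\rho+\sin^2\theta,\qquad
W=-K^2=A\sinh^2\rho+\sin^2\theta .
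\eeq
The forms $d\rho$, $d\theta$, $d\varphi$ annihilate $K$. They are orthogonal with respect to $g$,
with squared norms $1$, $1$ and $\tan^2\theta+\tanh^2\rho$. Their squared norms with respect to
$h_K$ are smaller by a factor of $W$. It follows that
\beq
h_K\ \ge\ W\left(d\rho^2+d\theta^2+\frac{d\varphi^2}{\tan^2\theta+\tanh^2\rho}\right)
=n^2\left(|d\xi|^2+dy^2\right),
\label{eq:optical}
\eeq
where $\xi=\cosh\rho\cos\theta\,e^{i\varphi}$ and $y=\sinh\rho\sin\theta$ are the LLM coordinates,
and
\beq
n^2=1-\beta^2w,\qquad w=\frac{\sinh^2\rho}{\Sigma}
=\frac12+\frac{|\xi|^2+y^2-1}{2\sqrt{(|\xi|^2+y^2+1)^2-4|\xi|^2}} .
\eeq
The right side of \eqref{eq:optical} was obtained from a rigid ansatz in \cite{BH2}, where its
geodesics in the plane $y=0$ were studied.

We can think of $n$ as a refractive index. On the plane it equals $\sqrt A$ outside the droplet and
$1$ inside, and above the plane it takes intermediate values. It is even in $y$, and smooth except
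on the edge ${\cal C}=\{|\xi|=1,\,y=0\}$. There $h_K=d\varphi^2$, so \eqref{eq:optical} remains true
if we set $w=1$ on ${\cal C}$. With this choice $n$ is lower semicontinuous.

The geodesic equations separate. In the parameter $\sigma$ for which the element of optical length
is $W d\sigma$, they are
\beq
\begin{aligned}
\rho'^2&=U^2-\delta, &\qquad U^2&=A\sinh^2\rho-a^2\tanh^2\rho,\\
\theta'^2&=V^2+\delta, &\qquad V^2&=\sin^2\theta-a^2\tan^2\theta,
\end{aligned}
\label{eq:sep}
\eeq
together with $\varphi'=a(\tan^2\theta+\tanh^2\rho)$. Here $a$ and $\delta$ are constants. If $a=0$
we let $\theta$ continue past $\pi/2$. The corresponding string is
\beq
t=\tau+a\int\frac{d\sigma}{\cosh^2\rho},\qquad
\phi=\tau+a\int\frac{d\sigma}{\cos^2\theta},\qquad \psi=\beta\tau ,
\label{eq:string}
\eeq
where $\psi$ is the angle along one Hopf fiber, and the point on $\tilde S^3$ is fixed. Substitution
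shows that it obeys the conformal gauge equations and the Virasoro constraints. The Neumann
conditions at $\theta=0$ are $\psi'=0$ and $\cosh^2\rho\,t'=\phi'$, and they hold as well. The
charges are
\beq
\Delta=T\!\int\cosh^2\rho\,d\sigma,\qquad J_1=T\!\int\cos^2\theta\,d\sigma,\qquad
S=T\beta\!\int\sinh^2\rho\,d\sigma .
\label{eq:charges2}
\eeq
Equations \eqref{eq:sep} are elliptic in $\cosh^2\rho$ and $\cos^2\theta$, and solutions of this
local form are of Neumann-Rosochatius type \cite{ART,KRT}. What we need to show is that one of them
joins the two giants and is the ground state.

\subsection{The ground state}

For a path $x$ from $\xi_0$ to $\xi_1$ with Euclidean arc length $s$, define
\beq
L_\beta[x]=\int n\,ds,\qquad F[x]=\max_{0\le\beta\le1}\big(\beta S+TL_\beta[x]\big),\qquad
{\cal E}(S)=\min_xF[x].
\label{eq:F}
\eeq
The minimum exists by the Arzel\`a-Ascoli theorem, since $F$ is lower semicontinuous and is at least
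$T$ times the Euclidean length. By \eqref{eq:ineq} and \eqref{eq:optical}, every string of spin $S$
has
\beq
\Delta-J_1\ \ge\ {\cal E}(S).
\eeq
Because $n\ge\sqrt A$, we have ${\cal E}\ge\sqrt{S^2+T^2\ell^2}$. In particular the strings of
\cite{BH1}, when they exist, are absolute minima of the energy at fixed spin.

The function $L_\beta[x]$ is strictly concave in $\beta$. Its derivative tends to $-\infty$ as
$\beta\to1$, since $1-w=O(s^2)$ near the first giant. For $S>0$ the maximum in \eqref{eq:F} is thus
reached at a unique $\beta\in(0,1)$, at which
\beq
S=T\beta\int\frac{w}{n}\,ds,\qquad F=T\int\frac{ds}{n}.
\label{eq:stat}
\eeq
For a geodesic $ds/n=\Sigma\,d\sigma$, so these are the values of $S$ and $\Delta-J_1$ given by
\eqref{eq:charges2}. For a path in the plane, with length $\ell_2$ inside the open droplet and
length $\ell_1$ elsewhere,
\beq
F=\sqrt{S^2+T^2\ell_1^2}+T\ell_2 .
\label{eq:planar}
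\eeq

Suppose from now on that the segment enters the open droplet, and define ${\cal Z}$ by
${\cal E}^2=S^2+T^2{\cal Z}^2$. For a fixed path, $dF/dS=\beta$, while \eqref{eq:stat} gives
$S\le\beta F$. Hence $F^2-S^2$ is nondecreasing in $S$, and so is ${\cal Z}$. Also ${\cal Z}$ is
continuous, ${\cal Z}(0)=\ell$, and ${\cal Z}\le\ell_c$ by \eqref{eq:planar}. Let $S_*$ be the
smallest spin at which ${\cal Z}=\ell_c$. We claim that
\beq
T(\ell_c-\ell)\ \le\ S_*\ \le\ T\ell_c\,(r_0+2\ell_c).
\label{eq:Sstar}
\eeq

The lower bound holds because the straight segment has $F\le S+T\ell$. For the upper bound, take
$S\ge T\ell_c(r_0+2\ell_c)$ and $\beta=S/\sqrt{S^2+T^2\ell_c^2}$, so that
$\sqrt A\le1/(r_0+2\ell_c)$. It suffices to show that every path has $L_\beta\ge\sqrt A\,\ell_c$.
Suppose that one is shorter. The optical metric is larger than both $A(d\cosh\rho)^2$ and
$(d\cos\theta)^2$, so along this path
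\beq
\cosh\rho\le r_0+\ell_c,\qquad \cos\theta\ge1-\sqrt A\,\ell_c\ge\sqrt A\cosh\rho .
\eeq
Now
\beq
W-A\cosh^2\rho\,(\tan^2\theta+\tanh^2\rho)=\tan^2\theta\,(\cos^2\theta-A\cosh^2\rho)\ge0 .
\eeq
Therefore $L_\beta$ is at least $\sqrt A$ times the length of the plane curve
$\cosh\rho\,e^{i\varphi}$. That curve joins the giants without entering the open droplet, so its
length is at least $\ell_c$. This contradiction proves \eqref{eq:Sstar}.

For $S\ge S_*$, the value ${\cal E}=\sqrt{S^2+T^2\ell_c^2}$ is approached by the data
\eqref{eq:charges} over plane curves that skirt the droplet. It is therefore the exact infimum of
$\Delta-J_1$.

For $0<S<S_*$, the appendix shows that a minimizing path avoids ${\cal C}$ and has $y>0$ between its
endpoints, provided that $S$ is small enough or that $\sinh\rho_0+\sinh\rho_1>1$. The path is then a
smooth geodesic on which $W$ is bounded below, so the range of $\sigma$ is finite. The string
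\eqref{eq:string} has finite charges, and by \eqref{eq:stat} it has spin $S$ and energy
${\cal E}(S)$. It is the ground state, and this establishes \eqref{eq:main2}.

The behavior at small spin is explicit. Let $\ell_{\rm out}$ be the length of the part of the
straight segment outside the droplet. Then
\beq
{\cal E}=T\ell+\frac{S^2}{2T\ell_{\rm out}}+o(S^2).
\label{eq:small}
\eeq
The upper bound is \eqref{eq:planar} for the segment. For the lower bound, minimizers have length
at most $\ell+S/T$, so they converge uniformly to the segment as $S\to0$. Upper semicontinuity of
$w$ gives $\int w\,ds\le\ell_{\rm out}+o(1)$. Taking $\beta=S/(T\ell_{\rm out})$ in \eqref{eq:F} and
expanding $n$ gives \eqref{eq:small}. The relation \eqref{eq:old} would have $\ell$ in place of
$\ell_{\rm out}$. Thus ${\cal Z}(S)>\ell$ for every $S>0$: to leading order, only the part of the
string outside the droplet carries spin.

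\section{Discussion}

We have determined the classical ground state energy of open strings between any two dual giants
that follow the same Reeb flow. The relativistic form of the dispersion relation survives. The mass
is a distance in the K\"ahler base, and the flat LLM plane is the part of that base which lies over
one Reeb orbit.

For giants separated by the droplet, the ground state has more energy than \eqref{eq:old}. This is
consistent with the loss of the BPS state at the wall described in \cite{B,BH1}. What the wall does
not remove is the existence of a classical ground state with finite charges at small nonzero spin.

Some questions remain. We have not shown that the minimizing paths are unique. When
$\sinh\rho_0+\sinh\rho_1\le1$, we have not excluded minimizers that run partly along the edge of
the droplet at intermediate spin. For those spins we have established \eqref{eq:main2} only as a
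lower bound. Our analysis is classical, and we do not claim that the new energies are protected.

At large spin, \eqref{eq:main} has an expansion in $\lambda/S^2$ that begins with
$\Delta-J-S=\lambda d^2/(8\pi^2S)$. It would be interesting to compare this with the one-loop
dilatation operator for strings made of covariant derivatives and two complex scalars. Agreement
would give a field theory derivation of the curved metric \eqref{eq:h}.

\appendix

\section{Minimizing paths and the edge of the droplet}

We set $T=1$ and take $0<S<S_*$. We assume either that $\sinh\rho_0+\sinh\rho_1>1$, or that $S$ is
smaller than a constant $S_0>0$ defined below. Let $x$ minimize $F$, and let $\beta\in(0,1)$ be its
maximizer in \eqref{eq:F}. Reflecting in the plane, we may assume $y\ge0$. By \eqref{eq:planar} and
$S<S_*$, the path $x$ cannot be a plane curve that avoids the open droplet.

Since the maximizer is unique, the first variation of $F$ equals that of $L_\beta$ at fixed
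$\beta$. Every component of $x$ away from ${\cal C}$ is therefore a smooth geodesic. The plane is
totally geodesic, so each component either lies in the plane or has $y>0$ in its interior. If $x$
avoids ${\cal C}$, only the second option is possible, and we are done. We now assume that $x$ meets
${\cal C}$ and derive a contradiction.

\paragraph{The path lies in the plane.}
A component with $y>0$ obeys \eqref{eq:sep} and has an end on ${\cal C}$, where $U$ and $V$ vanish.
This forces $\delta=0$. If its other end is a giant, then $\theta'=0$ there. The geodesic is then
tangent to the plane and must lie in it. If both ends are on ${\cal C}$, then $\rho$ has a positive
maximum, at which $U=0$. But $U^2=\tanh^2\rho\,(A\cosh^2\rho-a^2)$ is then negative at all smaller
positive $\rho$, which is impossible.

So $x$ consists of two straight segments from the giants to ${\cal C}$, of at least one chord of
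the droplet, and possibly of parts of ${\cal C}$. Rotating the points of $x$ about the $y$ axis by
an angle that depends on $s$ leaves $w$ unchanged. Stationarity under these variations shows that
$a=n|\xi|^2d\varphi/ds$ has one constant value almost everywhere on $x$. The outer segments give
$|a|\le\sqrt A$. A chord subtending an angle $\Omega$ has $|a|=\cos(\Omega/2)$, and a part of
${\cal C}$ of positive length has $|a|=\sqrt A$.

\paragraph{The case $|a|=\sqrt A$.}
The outer segments are tangent to ${\cal C}$. The two points of tangency from $\xi_0$ are not on the
straight segment, so the length of $x$ is at least $\ell+S_0$ for some $S_0>0$ that depends only on
the giants. Since $F[x]\le\ell+S$, this is impossible for $S<S_0$.

Under the other hypothesis, $\ell_1\ge\sinh\rho_0+\sinh\rho_1>1$ in \eqref{eq:planar}. Replace one
chord by a chord of angle $\Omega-\varepsilon$ followed by an arc of angle $\varepsilon$. Then
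\beq
F(\varepsilon)=\sqrt{S^2+(\ell_1+\varepsilon)^2}+2\sin\frac{\Omega-\varepsilon}{2}+{\rm const}.
\eeq
Using $\ell_1/\sqrt{S^2+\ell_1^2}=\sqrt A=\cos(\Omega/2)$, we get $F'(0)=0$ and
\beq
F''(0)=\frac{\beta}{2\ell_1}\big(2\beta\sqrt A-\ell_1\big)<0,
\eeq
because $2\beta\sqrt A\le1$. Thus $x$ is not a minimizer.

\paragraph{The case $|a|<\sqrt A$.}
The path spends zero length on ${\cal C}$, and its chords all have the same length. Two consecutive
chords could be shortened to one, so there is exactly one. On the outer segments $\theta=0$ and
$\rho'=\mp U$, and on the chord $\rho=0$ and $\theta'=\pm V$. Let $\Delta\varphi$ be the angle swept
by $x$, and for any path define
\beq
I_1=\int(\tan^2\theta+\tanh^2\rho)\,d\sigma,\qquad I_2=\int\sinh^2\rho\,d\sigma .
\eeq
On $x$ itself we have $\Delta\varphi=aI_1$, $S=\beta I_2$ and
\beq
F[x]=\beta S+a\Delta\varphi+\int U|d\rho|+\int V|d\theta| .
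\label{eq:ref}
\eeq

Now take any functions $\rho(\sigma)>0$ and $\theta(\sigma)$ on a finite interval, with the same
endpoint values as $x$. Complete them to a path $\tilde x$ by setting
$\varphi'=(\Delta\varphi/I_1)(\tan^2\theta+\tanh^2\rho)$. We apply $\sqrt{WG}\le\frac12(W+G)$, where
$G$ is the bracket in \eqref{eq:optical} evaluated on the velocity. Maximizing over the parameter in
\eqref{eq:F} gives
\beq
\begin{aligned}
F[\tilde x]&\le\frac12\int(\rho'^2+\theta'^2+\Sigma)\,d\sigma
+\frac{\Delta\varphi^2}{2I_1}+\frac{S^2}{2I_2}\\
&=\beta S+a\Delta\varphi+\frac12\int(\rho'^2+U^2+\theta'^2+V^2)\,d\sigma
+\frac{(\Delta\varphi-aI_1)^2}{2I_1}+\frac{(S-\beta I_2)^2}{2I_2},
\end{aligned}
\label{eq:trial}
\eeq
where $a$, $\beta$, $U$ and $V$ are those of $x$. When $a=0$, we keep $\varphi$ fixed, let $\theta$
run from $0$ to $\pi$, and drop the terms containing $I_1$.

For small arguments $U=\mu\rho+O(\rho^3)$ and $V=\tilde\mu\theta+O(\theta^3)$, with
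\beq
0<\mu=\sqrt{A-a^2}<\tilde\mu=\sqrt{1-a^2}.
\eeq
Let $\rho$ decrease from $\rho_0$ to $\varepsilon$ with $\rho'=-U$, and then increase to $\rho_1$
with $\rho'=U$. This takes a parameter interval $(2/\mu)\log(1/\varepsilon)+O(1)$. Let $\theta$ grow
linearly from $0$ to $\tilde\varepsilon$ in a unit interval. Let it then follow the motion of the
chord until it is within $\tilde\varepsilon$ of its final value, and reach that value linearly in
another unit interval. This takes $(2/\tilde\mu)\log(1/\tilde\varepsilon)+O(1)$. We choose
$\tilde\varepsilon$ to make the two intervals equal, so that
\beq
\tilde\varepsilon=O(\varepsilon^{\tilde\mu/\mu})=o(\varepsilon).
\eeq

Compare \eqref{eq:trial} with \eqref{eq:ref}. The $\rho$ integral is lower by
$2\int_0^\varepsilon U\,d\rho=\mu\varepsilon^2+O(\varepsilon^4)$. The $\theta$ integral changes by
$O(\tilde\varepsilon^2)$. Both $I_1$ and $I_2$ change by $O(\varepsilon^2)$, so the last two terms
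of \eqref{eq:trial} are $O(\varepsilon^4)$. Altogether
\beq
F[\tilde x]\le F[x]-\mu\varepsilon^2+o(\varepsilon^2),
\eeq
which contradicts the minimality of $x$. Hence $x$ avoids ${\cal C}$.

\end{document}
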